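\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\Uq}{U_q(\gh)}
\newcommand{\tU}{\widetilde U}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Simplicity of Quantum Affine Algebras at Nonzero Level}
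\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enveloping algebra of an affine Kac--Moody algebra becomes simple when its central element is set equal to a nonzero scalar. We settle the corresponding question for quantum groups. For every affine type, twisted or untwisted, and transcendental $q$, we prove that $\Uq/(C-c)$ is simple if and only if $c\neq\pm1$. This determines all two-sided ideals away from level zero and the annihilator of every module of nonzero level. The result is deduced from a simplicity theorem for quantum loop superalgebras with arbitrary rational structure functions, which also covers the shuffle forms of quantum affine superalgebras and of quantum toroidal algebras.
\end{abstract}

\maketitle

\section{Introduction}

A quantum affine algebra $\Uq$ can be presented by Chevalley generators or, following Drinfeld \cite{Dr}, by currents. Beck \cite{Be} and Damiani \cite{Da} constructed the currents inside the first presentation by means of the translations in the affine braid group. The algebra has a distinguished central element $C$. The values $C=\pm1$ are called level zero, and all finite-dimensional simple modules live there. Integrable highest weight modules of dimension greater than one live at nonzero level.

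The two-sided ideals of a quantum group of finite type form a rich structure, described in Joseph's book \cite{Jo}. Classical affine algebras behave very differently. Chari \cite{Ch} proved that the annihilator of a Verma module is generated by central elements. Biswal and Sierra \cite{BS} went much further: the central quotients of the enveloping algebra of a derived affine Kac--Moody algebra have just-infinite growth, and they are simple at every nonzero level.

It is natural to ask whether quantum affine algebras are also simple at nonzero level. As far as we know, this has been open in every type, including $A_1^{(1)}$. The classical theorem does not settle it, for three reasons:
\begin{enumerate}
\item Simplicity does not pass to deformations. Specialization at $q=1$ can at best show that a nonzero ideal contains an element $1+(q-1)x$, which need not be invertible.
\item A general value of $C$ has no classical limit.
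\item If $C$ is a root of unity, the Heisenberg subalgebra acquires an infinitely generated center, a phenomenon with no classical counterpart at nonzero level.
\end{enumerate}

We answer the question for all affine types and all values of $C$.

\begin{thm-nonum}[\ref{thm-affine}]
Let $\gh$ be any affine Kac--Moody algebra, let $q$ be transcendental, and let $c$ be a nonzero scalar. The algebra $\Uq/(C-c)$ is simple if and only if $c\neq\pm1$.
\end{thm-nonum}

In particular, neither the critical level nor the roots of unity other than $\pm1$ are exceptional. Every nonzero module on which $C$ acts by $c\neq\pm1$ has annihilator $(C-c)$, and once $C^2-1$ is inverted, every ideal is generated by a polynomial in $C$ (Corollary \ref{cor-ideals}).

The proof uses only the shape of the current relations. We therefore work with the quantum loop superalgebra $U$ attached to an arbitrary matrix of rational structure functions, whose two halves are shuffle algebras in the sense of Feigin--Odesskii \cite{FO}, Enriquez \cite{En} and Negu\c t \cite{Ne}. The following is the untwisted case of our second result.

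\begin{thm-nonum}[\ref{thm-main}]
If the structure functions are nondegenerate and $c\neq\pm1$, then the quantum loop superalgebra $U$ of level $c$ is simple.
\end{thm-nonum}

As in \cite{BS}, we begin by commuting an element of an ideal with loop generators of large degree. From there the arguments diverge, and we use neither growth estimates nor a PBW basis. Such commutators act as multiplication by symmetric Laurent polynomials, a fact familiar from \cite{Da,En}. This lets us study an ideal at the generic point of a space of spectral parameters, where the exchange relations between currents give a procedure for lowering its elements to scalars.

The paper is organized as follows. Section \ref{sect-loop} introduces quantum loop superalgebras and the properties of their halves that we need. Section \ref{sect-ideals} proves their simplicity. Section \ref{sect-affine} uses the braid group translations to transfer the result to the Drinfeld--Jimbo presentation and derives the consequences for ideals.

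\section{Quantum loop superalgebras}\label{sect-loop}

\subsection{Loop data}
Throughout, $\kk$ is an algebraically closed field of characteristic zero, and $[\,\cdot\,,\cdot\,]$ is the supercommutator.

\begin{dfn}
A \emph{loop datum} consists of a finite set $I$, parities $|i|\in\Z_2$, positive integers $d_i$, and rational functions $g_{ij}(y)\in\kk(y^{d_{ij}})$, where $i,j\in I$ and $d_{ij}=\operatorname{lcm}(d_i,d_j)$. The functions have no zero or pole at $y=0$ and satisfy
\[
g_{ij}(y)g_{ji}(y^{-1})=1,\qquad q_{ij}:=g_{ij}(0)=g_{ji}(0).
\]
Define $b_{ij}(t)\in\kk$, for $t\in\Z\setminus\{0\}$, by
\[
g_{ij}(y)=q_{ij}\exp\Big(\sum_{t>0}b_{ij}(t)y^t\Big),\qquad b_{ij}(-t)=b_{ji}(t).
\]
Put $I_t=\{i\in I\mid d_i\text{ divides }t\}$, so that $b_{ij}(t)=0$ unless $i,j\in I_t$. The datum is \emph{nondegenerate} if the matrix $(b_{ij}(t))_{i,j\in I_t}$ is invertible for every $t\ne0$.
\end{dfn}

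\begin{exa}\label{exa-data}
Let $q\in\kk$ be transcendental over $\mathbb Q$, and put
\[
G_a(y)=\frac{q^a-y}{1-q^ay}\qquad(a\in\Z).
\]
A symmetric integer matrix $A$, with any parities, gives a datum with $d_i=1$ and $g_{ij}=G_{A_{ij}}$. Here $b_{ij}(t)=(q^{tA_{ij}}-q^{-tA_{ij}})/t$. The datum is nondegenerate if $\det A\neq0$, as one sees by letting $q\to1$. It is also nondegenerate if $A_{ii}=2$ and $A_{ij}\in\{0,-1\}$ for $i\neq j$, as one sees by letting $q\to\infty$. The first case includes the Cartan matrices of the basic Lie superalgebras other than $\mathfrak{sl}(n|n)$, and the second includes the simply-laced toroidal data.

At the odd non-isotropic node $N$ of an orthosymplectic superalgebra, the structure constants of \cite{BFK} are obtained by taking $g_{NN}=G_{2A_{NN}}G_{-A_{NN}}$ instead. The limit $q\to1$ is the same, so this datum is nondegenerate too.
\end{exa}

Let $Q=\bigoplus_i\Z\alpha_i$ and $Q^+=\bigoplus_i\Z_{\ge0}\alpha_i$. For $\lambda=\sum\lambda_i\alpha_i$, put $\hgt\lambda=\sum\lambda_i$, $|\lambda|=\sum\lambda_i|i|$ and $\chi_j(\lambda)=\prod_iq_{ij}^{\lambda_i}$. Let $Q_0$ be the common kernel of the characters $\chi_j$. We fix a \emph{level} $c\in\kk^\times$ and a character $\xi:Q_0\to\kk^\times$.

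\subsection{Current generators}

\begin{dfn}
The superalgebra $\tU$ is generated by even elements $K_\lambda$ ($\lambda\in Q$) and $H_{i,t}$ ($0\neq t\in d_i\Z$), and by elements $X^\pm_{i,r}$ ($r\in d_i\Z$) of parity $|i|$. The defining relations are
\begin{align}
&K_\lambda K_\mu=K_{\lambda+\mu},\qquad K_\lambda=\xi(\lambda)\ \text{ for }\lambda\in Q_0,\qquad [K_\lambda,H_{i,t}]=0,\label{KK}\\
&[H_{i,t},H_{j,s}]=\delta_{t+s,0}\,b_{ij}(t)(c^t-c^{-t}),\label{HH}\\
&K_\lambda X^\pm_{j,r}=\chi_j(\lambda)^{\pm1}X^\pm_{j,r}K_\lambda,\label{KX}\\
&[H_{i,t},X^\pm_{j,r}]=\pm b_{ij}(t)\,c^{-(t\pm|t|)/2}X^\pm_{j,r+t},\label{HX}\\
&[X^+_{i,r},X^-_{j,s}]=\delta_{ij}\big(c^rK^+_{j,r+s}-c^sK^-_{j,r+s}\big),\label{XX}
\end{align}
where
\[
K_j^\pm(z)=\sum_mK^\pm_{j,m}z^{-m}=K_{\pm\alpha_j}\exp\Big(\pm\sum_{t>0}H_{j,\pm t}z^{\mp t}\Big).
\]
\end{dfn}

We write $X_j^\pm(z)=\sum_rX^\pm_{j,r}z^{-r}$. Let $U^0$ be the algebra on the generators $K_\lambda$, $H_{i,t}$ with the relations \eqref{KK} and \eqref{HH}. It has a basis consisting of the products of a $K_\lambda$, with $\lambda$ running over representatives of $Q/Q_0$, and an ordered monomial in the $H_{i,t}$. Let $\tU^\pm$ be the free algebra on the $X^\pm_{i,r}$. It is graded by $Q^+$, with $X^\pm_{i,r}$ in degree $\alpha_i$.

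\begin{lem}
Multiplication gives a linear isomorphism $\tU^-\otimes U^0\otimes\tU^+\to\tU$.
\end{lem}

\begin{proof}
Apply the diamond lemma \cite{Bg}, moving $X^-$ to the left and $X^+$ to the right. The only ambiguity requiring a computation is $X^+_{j,r}H_{i,t}X^-_{j,s}$. It is resolved if $\ad H_{i,t}$ gives the same result on both sides of \eqref{XX}. By \eqref{HH} and \eqref{HX}, both sides give $b_{ij}(t)(c^t-c^{-t})c^sK^-_{j,r+s+t}$ if $t>0$, and $b_{ij}(t)(c^t-c^{-t})c^rK^+_{j,r+s+t}$ if $t<0$.
\end{proof}

Let $\bi=(i_1,\dots,i_n)$ be a word in $I$. For a Laurent polynomial $\phi$ in $z_1^{d_{i_1}},\dots,z_n^{d_{i_n}}$, define $\langle\phi\rangle_\bi\in\tU^\pm$ by linearity from
\[
z_1^{r_1}\cdots z_n^{r_n}\mapsto X^+_{i_1,r_1}\cdots X^+_{i_n,r_n},\qquad
z_1^{r_1}\cdots z_n^{r_n}\mapsto X^-_{i_n,r_n}\cdots X^-_{i_1,r_1}.
\]
Note the reversed order in the second formula. We call $i_k$ the color of $z_k$. For $\mu\in Q^+$, let $S_\mu$ be the ring of Laurent polynomials in $z_{i,a}^{d_i}$ ($i\in I$, $1\le a\le\mu_i$) that are symmetric in the variables of each color. It acts on $\tU^\pm_\mu$ by multiplying $\phi$. By \eqref{HX}, the operator $\ad H_{i,t}$ acts on $\tU^\pm_\mu$ as the element
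\begin{equation}\label{adH}
\pm c^{-(t\pm|t|)/2}\sum_{j,a}b_{ij}(t)\,z_{j,a}^t\in S_\mu .
\end{equation}

Next, let $\bi\setminus k$ be $\bi$ with its $k$th letter deleted, and put
\[
\partial_j\langle\phi\rangle_\bi(x)=\sum_{k:\,i_k=j}(-1)^{|j|\sum_{l>k}|i_l|}
\Big\langle\Big(\phi\prod_{l<k}g_{i_lj}(z_k/z_l)\Big)\Big|_{z_k=x}\Big\rangle_{\bi\setminus k}.
\]
We write $\partial_j^+$ or $\partial_j^-$ when the rational functions are expanded in $x^{-1}$ or in $x$, respectively. For $e\in\tU^+$ and $f\in\tU^-$ we have
\begin{align}
[e,X_j^-(w)]&=K_j^+(w)\,\partial_j^+e(cw)-K_j^-(w/c)\,\partial_j^-e(w/c),\label{eX}\\
[X_j^+(w),f]&=\partial_j^+f(w/c)\,K_j^+(w/c)-\partial_j^-f(cw)\,K_j^-(w).\label{Xf}
\end{align}
Indeed, for a single generator these formulas are \eqref{XX}. The general case follows from the Leibniz rule and the following consequences of \eqref{KX} and \eqref{HX}:
\begin{align*}
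X_i^+(z)K_j^+(w)&=g_{ij}(cw/z)K_j^+(w)X_i^+(z),\\
X_i^+(z)K_j^-(w)&=g_{ij}(w/z)K_j^-(w)X_i^+(z),\\
K_j^+(w)X_i^-(z)&=g_{ij}(w/z)X_i^-(z)K_j^+(w),\\
K_j^-(w)X_i^-(z)&=g_{ij}(cw/z)X_i^-(z)K_j^-(w).
\end{align*}

\subsection{The shuffle quotient}
Choose nonzero $\zeta_{ij}\in\kk(y^{d_{ij}})$ such that
\begin{equation}\label{zeta}
\zeta_{ij}(y)/\zeta_{ji}(y^{-1})=(-1)^{|i||j|}g_{ij}(y).
\end{equation}
For $i\neq j$ this is clearly possible, and for $i=j$ it is Hilbert's Theorem 90. For a word $\bi$ of degree $\mu$, define the rational function
\[
\Upsilon\langle\phi\rangle_\bi=\Sym\Big(\phi\prod_{l<k}\zeta_{i_li_k}(z_k/z_l)\Big).
\]
Here $\Sym$ is the sum over all color-preserving identifications of $z_1,\dots,z_n$ with the $z_{i,a}$. This defines $S_\mu$-linear maps $\Upsilon$ on $\tU^\pm_\mu$. Let $\cR^\pm_\mu$ be their kernels, and let $\cR^\pm=\bigoplus_\mu\cR^\pm_\mu$.

\begin{dfn}
The \emph{quantum loop superalgebra} $U$ of level $c$ is the quotient of $\tU$ by the ideal generated by $\cR^+$ and $\cR^-$. We put $U^\pm=\tU^\pm/\cR^\pm$.
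\end{dfn}

\begin{prop}\label{prop-halves}
Let $\mu\in Q^+$ and $j\in I$.
\begin{enumerate}
\item The maps $\partial_j^\pm$ descend to $U^+_\mu$ and $U^-_\mu$. They are injective there if $\mu_j>0$.
\item Multiplication gives a linear isomorphism $U^-\otimes U^0\otimes U^+\to U$.
\item The $S_\mu$-modules $U_\mu^\pm$ are torsion-free.
\item There are nonzero $P,P'\in S_\mu[z^{\pm d_j}]$ such that, for $e\in U^+_\mu$ and $f\in U^-_\mu$,
\begin{align*}
X_j^+(z)\,(P(z)e)&=(P'(z)e)\,X_j^+(z),\\
(P(z)f)\,X_j^-(z)&=X_j^-(z)\,(P'(z)f).
\end{align*}
\item If $0\ne e(z)\in U^+_\mu[z^{\pm d_j}]$, then $e(z)X_j^+(z)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\mu_j>0$. Call one variable of color $j$ by the name $x$, and group the terms of $\Upsilon(e)$ according to the position of $x$. By \eqref{zeta}, the series $\Upsilon(\partial_j^\pm e(x))$ is, up to an overall sign, the expansion in $x^{\mp1}$ of
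\[
\Upsilon(e)\Big/\prod_l\zeta_{ji_l}(z_l/x),
\]
where the product is over the remaining variables. Thus one vanishes exactly when the other does.

(2) The function $\Upsilon(ee')$ is a symmetrization of $\Upsilon(e)\Upsilon(e')$ times a product of functions $\zeta$. Hence $\cR^\pm$ is an ideal of $\tU^\pm$. It is stable under conjugation by $K_\lambda$ and, by \eqref{adH}, under $\ad H_{i,t}$. By (1), \eqref{eX} and \eqref{Xf},
\begin{equation}\label{radical}
[\cR^+_\mu,X^-_{j,s}]\subset U^0\cR^+_{\mu-\alpha_j},\qquad
[X^+_{j,r},\cR^-_\mu]\subset\cR^-_{\mu-\alpha_j}U^0 .
\end{equation}
It follows that $\tU^-U^0\cR^+$ and $\cR^-U^0\tU^+$ are two-sided ideals of $\tU$, which proves (2).

(3) The map $\Upsilon$ embeds $U_\mu^\pm$ in a field containing $S_\mu$.

(4) Choose $P$ and $P'$ with $P'/P=\prod_l\zeta_{ji_l}(z_l/z)/\zeta_{i_lj}(z/z_l)$. In each identity, the coefficients of $z^{-r}$ on the two sides then have the same image under $\Upsilon$.

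(5) The image under $\Upsilon$ of the coefficient of $z^{-r}$ in $e(z)X_j^+(z)$ is $\sum_az_{j,a}^r\Phi_a$. Here $\Phi_a$ is $\Upsilon(e(z_{j,a}))$, written in the other variables, times a product of functions $\zeta$. Each $\Phi_a$ is nonzero and independent of $r$. By Vandermonde's determinant, the sum cannot vanish for all $r\in d_j\Z$.
\end{proof}

\section{Ideals of quantum loop superalgebras}\label{sect-ideals}

Call a node $j$ \emph{active} if $c^{2d_j}\neq1$. Write $i\to j$ if $q_{ij}$ is not a root of unity and $b_{ij}(t)\ne0$ for all nonzero $t\in d_i\Z$.

\begin{thm}\label{thm-main}
Suppose that the loop datum is nondegenerate and that every node is joined to an active node by a path of arrows, possibly of length zero. Then $U$ has no two-sided ideals other than $0$ and $U$.

In particular, for a nondegenerate datum with all $d_i=1$, the algebra $U$ is simple for every $c\neq\pm1$ and every $\xi$.
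\end{thm}

The proof has three steps. We first replace an ideal by a family of modules over rings of symmetric functions. We then remove the Cartan part of an element, at the cost of raising its degree. Finally, we lower the degree of an element that has no Cartan part.

Fix a nondegenerate datum and a nonzero two-sided ideal $\cI$ of $U$. We do not assume that $\cI$ is graded in any sense.

\subsection{Generic components}
For $\nu,\mu\in Q^+$, put
\[
U_{\nu,\mu}=U^-_\nu\otimes U^0\otimes U^+_\mu,\qquad S_{\nu,\mu}=S_\nu\otimes S_\mu .
\]
We denote the variables of $S_\nu$ by $w_{i,a}$ and those of $S_\mu$ by $z_{i,a}$. The $S_{\nu,\mu}$-module $U_{\nu,\mu}$ is torsion-free, since it embeds in a free module over the domain $\operatorname{Frac}S_\nu\otimes\operatorname{Frac}S_\mu$.

An element has \emph{coefficients in} a subspace $V\subset U^0$ if it lies in $U^-\otimes V\otimes U^+$. It is \emph{pure} if it has coefficients in $\kk$. Linear maps on $U^0$ act on $U_{\nu,\mu}$ through the middle factor.

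For $T>0$, let $U^0(T)$ be the subalgebra generated by the $K_\lambda$ and the $H_{i,t}$ with $|t|<T$. Let $\cD_T$ be the polynomial ring on symbols $D_{i,t}$ with $t\ge T$ and $t\in d_i\Z$. Define $\theta_{\nu,\mu}:\cD_T\to S_{\nu,\mu}$ by
\[
\theta_{\nu,\mu}(D_{i,t})=\sum_a(z_{i,a}/c)^t-\sum_aw_{i,a}^t .
\]
For $t\geq T$, the elements $H_{l,t}$ commute with $U^0(T)$. By \eqref{adH} and nondegeneracy, a suitable linear combination of the $\ad H_{l,t}$, $l\in I_t$, acts on each $U^-_\nu\otimes U^0(T)\otimes U^+_\mu$ as $\theta_{\nu,\mu}(D_{i,t})$. Consequently, if $x=\sum x_{\nu,\mu}\in\cI$ has coefficients in $U^0(T)$, then
\begin{equation}\label{D-action}
\sum_{\nu,\mu}\theta_{\nu,\mu}(D)\,x_{\nu,\mu}\in\cI\qquad\text{for all }D\in\cD_T .
\end{equation}

\begin{lem}\label{lem-power}
\begin{enumerate}
\item The rings $\theta_{\nu,\mu}(\cD_T)$ and $S_{\nu,\mu}$ have the same field of fractions.
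\item If $(\nu',\mu')\ne(\nu,\mu)$ and $\hgt(\nu'+\mu')\le\hgt(\nu+\mu)$, then $\Ker\theta_{\nu',\mu'}\not\subset\Ker\theta_{\nu,\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
Geometric progressions with distinct nonzero ratios are linearly independent. Hence the sequence $\theta_{\nu,\mu}(D_{i,t})$, $t\ge T$, determines the two sets $\{z_{i,a}^{d_i}\}_a$ and $\{w_{i,a}^{d_i}\}_a$.

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}S_{\nu,\mu}$. An automorphism of $\Omega$ fixing $\theta_{\nu,\mu}(\cD_T)$ permutes each of these sets, so it fixes $S_{\nu,\mu}$. In characteristic zero this implies (1).

If the inclusion in (2) held, there would be a surjection $\theta_{\nu',\mu'}(\cD_T)\to\theta_{\nu,\mu}(\cD_T)$. By (1), these domains have transcendence degrees $\hgt(\nu'+\mu')$ and $\hgt(\nu+\mu)$. A proper quotient by a prime ideal has smaller transcendence degree, so the surjection is an isomorphism. Extend it to algebraic closures. It then matches the sets above, and comparing their sizes gives $(\nu',\mu')=(\nu,\mu)$.
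\end{proof}

Define the \emph{generic components} of $\cI$ by
\[
\cI_{\nu,\mu}=\{x\in U_{\nu,\mu}\mid sx\in\cI\text{ for some nonzero }s\in S_{\nu,\mu}\}.
\]
Let $\delta_j$ be the derivation of $U^0$ that sends $H_{j,d_j}$ to $1$ and kills all other generators.

\begin{lem}\label{lem-generic}
\begin{enumerate}
\item Let $x\in\cI$, and let $x_{\nu,\mu}$ be a nonzero component of $x$ with $\hgt(\nu+\mu)$ maximal. Then $x_{\nu,\mu}\in\cI_{\nu,\mu}$.
\item Given finitely many $x_k\in\cI_{\nu,\mu}$ and $s_k\in S_{\nu,\mu}$, there is a nonzero $s\in S_{\nu,\mu}$ such that $ss_kx_k\in\cI$ for all $k$.
\item The set $\cI_{\nu,\mu}$ is an $S_{\nu,\mu}$-submodule, stable under $\ad H_{i,t}$ and under left multiplication by $K_\lambda$. If $j$ is active, it is also stable under $\delta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $T$ so large that $x$ has coefficients in $U^0(T)$. For every other nonzero component $x_{\nu',\mu'}$, choose an element of $\Ker\theta_{\nu',\mu'}\setminus\Ker\theta_{\nu,\mu}$. Apply \eqref{D-action} to the product of these elements.

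(2) Choose nonzero $u_k\in S_{\nu,\mu}$ with $u_kx_k\in\cI$, and take $T$ large for all $x_k$. By Lemma \ref{lem-power}(1), we can write $s_k/u_k=v_k/s$ with $v_k,s\in\theta_{\nu,\mu}(\cD_T)$. Then $ss_kx_k=v_k(u_kx_k)\in\cI$ by \eqref{D-action}.

(3) The submodule property follows from (2). The operator $\ad H_{i,t}$ and left multiplication by $K_\lambda$ preserve $\cI$ and commute with $S_{\nu,\mu}$, so they preserve $\cI_{\nu,\mu}$.

Let $j$ be active. By \eqref{HH} and nondegeneracy, there is a linear combination $H$ of the $H_{l,-d_j}$ such that $\ad H=\delta_j$ on $U^0$. By \eqref{adH}, the operator $\ad H-\delta_j$ acts on $U_{\nu,\mu}$ as an element of $S_{\nu,\mu}$. Hence $\delta_j$ preserves $\cI_{\nu,\mu}$.
\end{proof}

\subsection{Removing the Cartan part}
For $h\in U^0$ we have $X_j^+(z)h=\sigma_j(h)X_j^+(z)$, where $\sigma_j:U^0\to U^0[z^{\pm d_j}]$ is the homomorphism
\begin{equation}\label{sigma}
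\sigma_j(K_\lambda)=\chi_j(\lambda)^{-1}K_\lambda,\qquad
\sigma_j(H_{i,t})=H_{i,t}-b_{ij}(t)\,c^{-(t+|t|)/2}z^t .
\end{equation}

\begin{lem}\label{lem-shift}
Let $x\in\cI_{\nu,\mu}$ and $\kappa\in\kk$. Suppose that $(\sigma_j-\kappa)x$ is nonzero and lies in $(U^-\otimes V\otimes U^+)[z^{\pm1}]$. Then $\cI_{\nu,\mu+\alpha_j}$ contains a nonzero element with coefficients in $V$.
\end{lem}

\begin{proof}
Take $P,P'\in S_\mu[z^{\pm d_j}]$ from Proposition \ref{prop-halves}(4). After multiplying $x$ by a nonzero element of $S_{\nu,\mu}$, we may assume by Lemma \ref{lem-generic}(2) that $P(z)x$ and $P'(z)x$ lie in $\cI[z^{\pm1}]$. The hypotheses are preserved, because $U_{\nu,\mu}$ is torsion-free. Consider the series
\[
y(z)=(-1)^{|j||\nu|}X_j^+(z)\,(P(z)x)-\kappa\,(P'(z)x)\,X_j^+(z).
\]
Its modes lie in $\cI\cap(U_{\nu,\mu+\alpha_j}\oplus U_{\nu-\alpha_j,\mu})$. By the choice of $P$ and $P'$, its component in the first summand is
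\[
\big(P'(z)(\sigma_j-\kappa)x\big)\,X_j^+(z).
\]
This series is nonzero by torsion-freeness and Proposition \ref{prop-halves}(5), and its modes have coefficients in $V$. They belong to $\cI_{\nu,\mu+\alpha_j}$ by Lemma \ref{lem-generic}(1).
\end{proof}

Let $U_i^0\subset U^0$ be the subalgebra generated by $K_{\pm\alpha_i}$ and the $H_{i,t}$.

\begin{lem}\label{lem-pure}
\begin{enumerate}
\item Some $\cI_{\nu,\mu}$ contains a nonzero pure element.
\item Suppose that $i\to j$ and that $\cI_{\nu,\mu}$ contains a nonzero element with coefficients in $U_i^0$. Then $\cI_{\nu,\mu+m\alpha_j}$ contains a nonzero pure element for some $m\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $U^0$ by the degree in the $H_{l,t}$. The associated graded algebra is a commutative polynomial ring in the $H_{l,t}$ over the $Q/Q_0$-graded algebra spanned by the $K_\lambda$. For a nonzero $x$, let $d(x)$ be the degree of its middle factor, $\bar x$ its symbol, and $\Sigma(x)\subset Q/Q_0$ the set of classes occurring in $\bar x$.

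(1) By Lemma \ref{lem-generic}(1), some generic component is nonzero. Among all nonzero elements of generic components, choose $x$ with $(d(x),\#\Sigma(x))$ lexicographically minimal. Put $d=d(x)$ and fix $\lambda\in\Sigma(x)$.

For $j\in I$, consider $x_j=(\sigma_j-\chi_j(\lambda)^{-1})x$. By \eqref{sigma}, it has degree at most $d$, and only classes from $\Sigma(x)\setminus\{\lambda\}$ occur in its part of degree $d$. If $x_j\ne0$, Lemma \ref{lem-shift} produces an element contradicting the choice of $x$. Hence $x_j=0$ for all $j$.

The part of degree $d$ of this equation gives $\chi_j(\lambda')=\chi_j(\lambda)$ for all $j$ and all $\lambda'\in\Sigma(x)$. Therefore $\Sigma(x)=\{\lambda\}$. For $t\neq0$, the coefficient of $z^t$ in degree $d-1$ gives
\begin{equation}\label{partials}
\sum_{l\in I_t}b_{lj}(t)\,\frac{\partial\bar x}{\partial H_{l,t}}=0 .
\end{equation}
By nondegeneracy all partial derivatives of $\bar x$ vanish, so $d=0$. Thus $K_{-\lambda}x$ is pure.

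(2) Repeat the argument, choosing $x$ among the nonzero elements of the $\cI_{\nu,\mu+m\alpha_j}$ with coefficients in $U_i^0$. Since $\sigma_j(U_i^0)\subset U_i^0[z^{\pm1}]$, we obtain $x_j=0$ for the given $j$. This suffices. The character $\chi_j$ separates the multiples of $\alpha_i$, and \eqref{partials} now reads $b_{ij}(t)\,\partial\bar x/\partial H_{i,t}=0$ with $b_{ij}(t)\neq0$.
\end{proof}

\subsection{Lowering the degree}

\begin{lem}\label{lem-lower}
Suppose that $\cI_{\nu,\mu}$ contains a nonzero pure element. Let $(\nu',\mu')$ be $(\nu,\mu-\alpha_j)$ with $\mu_j>0$, or $(\nu-\alpha_j,\mu)$ with $\nu_j>0$. Then $\cI_{\nu',\mu'}$ contains a nonzero element with coefficients in $U_j^0$. If $j$ is active, it contains a nonzero pure element.
\end{lem}

\begin{proof}
Let $x=\sum_kf_ke_k$ be the given element, and suppose first that $\mu'=\mu-\alpha_j$. Take $P,P'\in S_\nu[w^{\pm d_j}]$ from Proposition \ref{prop-halves}(4). As before, we may assume that $P(w)x$ and $P'(w)x$ lie in $\cI[w^{\pm1}]$. All modes of
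\begin{align*}
y(w)&=(P(w)x)\,X_j^-(w)-(-1)^{|j||\mu|}X_j^-(w)\,(P'(w)x)\\
&=\sum_k(P(w)f_k)\,[e_k,X_j^-(w)]
\end{align*}
lie in $\cI\cap U_{\nu',\mu'}$. The terms of higher degree have cancelled by the choice of $P$ and $P'$. By \eqref{eX},
\[
y(w)=K_j^+(w)\cdot A(w)-K_j^-(w/c)\cdot B(w),
\]
where the dot means insertion into the middle factor, and
\[
A(w)=\sum_kP(w)f_k\otimes\partial_j^+e_k(cw),\qquad
B(w)=\sum_kP(w)f_k\otimes\partial_j^-e_k(w/c).
\]
In particular, the modes of $y(w)$ have coefficients in $U_j^0$.

By Proposition \ref{prop-halves}(1) and torsion-freeness, $A(w)$ is a nonzero Laurent series in $w^{-1}$. Let $A_0\neq0$ be its leading coefficient. Since $\delta_jK_j^+(w)=w^{-d_j}K_j^+(w)$ and $\delta_jK_j^-(w)=0$, we have
\[
\delta_jy(w)=w^{-d_j}K_j^+(w)\cdot A(w).
\]
The leading coefficient of this series is $K_{\alpha_j}\cdot A_0\ne0$. Hence $y(w)\neq0$, which proves the first assertion. If $j$ is active, Lemma \ref{lem-generic}(3) shows that $K_{\alpha_j}\cdot A_0$, and therefore the pure element $A_0$, lies in $\cI_{\nu',\mu'}$.

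If $\nu'=\nu-\alpha_j$, take $P,P'\in S_\mu[w^{\pm d_j}]$ and use instead
\begin{align*}
y(w)&=X_j^+(w)\,(P(w)x)-(-1)^{|j||\nu|}(P'(w)x)\,X_j^+(w)\\
&=\sum_k[X_j^+(w),f_k]\,(P(w)e_k).
\end{align*}
The rest of the argument is the same, with \eqref{Xf} in place of \eqref{eX}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-main}}
Let $\ell(i)$ be the length of a shortest path of arrows from $i$ to an active node, and let $L=\max_i\ell(i)$. To a pair $(\nu,\mu)$ attach the sequence
\[
(n_L,\dots,n_1,n_0),\qquad n_a=\sum_{\ell(i)=a}(\nu_i+\mu_i).
\]
By Lemma \ref{lem-pure}(1), some $\cI_{\nu,\mu}$ contains a nonzero pure element. Choose such a pair whose sequence is lexicographically minimal.

Suppose that $\nu_j+\mu_j>0$ for some $j$, and form $(\nu',\mu')$ as in Lemma \ref{lem-lower}. If $j$ is active, then $\cI_{\nu',\mu'}$ contains a nonzero pure element, contradicting minimality. Otherwise, choose $j\to j'$ with $\ell(j')<\ell(j)$. By Lemmas \ref{lem-lower} and \ref{lem-pure}(2), some $\cI_{\nu',\mu'+m\alpha_{j'}}$ contains a nonzero pure element. Its sequence is again smaller, a contradiction.

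Therefore $\nu=\mu=0$. Since $S_{0,0}=\kk$, the ideal $\cI$ contains a nonzero scalar. \qed

\begin{rem}
Nondegeneracy is necessary. If $(b_{ij}(t))_{i,j\in I_t}$ is singular, then a nonzero linear combination $Z$ of the $H_{i,t}$ is central. The algebra $U$ is free over $\kk[Z]$, so $ZU$ is a nonzero proper ideal.
\end{rem}

\begin{rem}
Theorem \ref{thm-main} applies to all the super and toroidal data of Example \ref{exa-data}. It concerns the algebra $U$, whose halves are shuffle algebras by definition. It applies to a presentation by Serre relations whenever that presentation is known to embed in the shuffle algebra. For $\mathfrak{sl}(m|n)$ with $m\ne n$ and any parity sequence, this embedding is a theorem of Tsymbaliuk \cite{Ts}. We make no claim about the other Serre presentations of superalgebras.
\end{rem}

\section{Quantum affine algebras}\label{sect-affine}

\subsection{The loop datum of an affine algebra}
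Let $q\in\kk$ be transcendental over $\mathbb Q$. Let $\gh$ be an affine Kac--Moody algebra with nodes $\hat I=I\sqcup\{0\}$ and null root $\delta=\alpha_0+\theta$. In type $A_{2n}^{(2)}$ the node $0$ is long, as in \cite{Da}. Normalize the invariant form so that the shortest simple roots have square length $2$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The algebra $\Uq$ is generated by $E_i,F_i,K_i^{\pm1}$ ($i\in\hat I$) with the Drinfeld--Jimbo relations. It has a triangular decomposition whose halves $U_q^+$ and $U_q^-$ are generated by the $E_i$ and by the $F_i$, respectively. The element $C=K_\delta$ is central, and we put
\[
A_c=\Uq/(C-c).
\]

We attach a loop datum to $\gh$, with all nodes even. Put $d_i=1$ in the untwisted types and in type $A_{2n}^{(2)}$, and $d_i=(\alpha_i,\alpha_i)/2$ in the other twisted types. Put
\[
g_{ij}(y)=G_{(\alpha_i,\alpha_j)}(y^{d_{ij}}),
\]
except at the short node of $A_{2n}^{(2)}$, where
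\[
g_{ii}(y)=\frac{(q^4-y)(q^{-2}+y)}{(1-q^4y)(1+q^{-2}y)}.
\]
Then $q_{ij}=q^{(\alpha_i,\alpha_j)}$, so $Q_0=0$.

As $q\to1$, the matrix $(b_{ij}(t))_{i,j\in I_t}/(q-q^{-1})$ tends to $((\alpha_i,\alpha_j))_{i,j\in I_t}$, except that for odd $t$ the diagonal entry at the short node of $A_{2n}^{(2)}$ tends to $6$ instead of $2$. The limit is positive definite, so the datum is nondegenerate.

We need the following part of the Drinfeld realization. It is due to Beck in the untwisted case and to Damiani in general. All formulas in it are defined over $\mathbb Q(q)$, and our $H_{i,t}$ is $(q_i-q_i^{-1})C^{-t}$ times the corresponding generator of \cite{Da}.

\begin{thm}[\cite{Be,Da}]\label{thm-BD}
The translations in the extended affine braid group give commuting automorphisms $T_i$ $(i\in I)$ of $\Uq$ with the following properties.
\begin{enumerate}
\item The automorphism $T_i$ fixes $C$, and it fixes $E_j$ and $F_j$ for $j\in I\setminus\{i\}$.
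\item For $r\ge0$, we have $T_i^{-r}(E_i)\in U_q^+$ and $T_i^{-r}(F_i)\in U_q^-$.
\item For suitable signs $o(i)$, there is a surjective homomorphism $\psi:\tU\to A_c$ with $\psi(K_{\alpha_i})=K_i$ and
\begin{align*}
\psi(X^+_{i,d_ir})&=o(i)^rT_i^{-r}(E_i),\\
\psi(X^-_{i,d_ir})&=(q_i-q_i^{-1})\,o(i)^rT_i^{r}(F_i).
\end{align*}
The elements $\psi(X^\pm_{i,r})$ and $\psi(H_{i,t})$ have weights $\pm\alpha_i+r\delta$ and $t\delta$.
\end{enumerate}
\end{thm}

\subsection{Simplicity}

\begin{thm}\label{thm-affine}
For every affine type, $A_c$ is simple if and only if $c\ne\pm1$.
\end{thm}

It remains to show that $\psi$ factors through $U$. We translate a hypothetical counterexample into $U_q^+$, and then use the $\mathfrak{sl}_2$ argument that is familiar from the study of Serre relations in finite type.

\begin{lem}\label{lem-factor}
We have $\psi(\cR^+)=\psi(\cR^-)=0$.
\end{lem}

\begin{proof}
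Suppose that $\psi(e)\neq0$ for some $e\in\cR^+_\mu$, with $\hgt\mu$ minimal. Then $\mu\neq0$. Let $T=\prod_{i\in I}T_i^{-1}$, and let $p\in S_\mu$ be the product of all the $z_{i,a}^{d_i}$. By Theorem \ref{thm-BD},
\[
\psi(p^Ne)=\pm T^N\psi(e)\ne0 .
\]
For large $N$, the element $p^Ne\in\cR^+_\mu$ involves only nonnegative modes. Hence $\psi(p^Ne)$ is the image of a nonzero element $y\in U_q^+$, whose components have weights of the form $\mu+n\delta$.

By \eqref{radical} and the minimality of $\mu$, the commutator $[y,F_j]$ vanishes in $A_c$ for every $j\in I$. This commutator lies in $U_q^+K_j+U_q^+K_j^{-1}$, which maps injectively to $A_c$ by the triangular decomposition. Thus $[y,F_j]=0$ in $\Uq$. Passing to a component, we may assume that $y$ has weight $\mu+n\delta$.

Since $(\mu,\mu)>0$, there is $j\in I$ with $m:=2(\mu,\alpha_j)/(\alpha_j,\alpha_j)>0$. We claim that $y$ kills every integrable module. Such a module is a direct sum of finite-dimensional simple modules over the subalgebra generated by $E_j,F_j,K_j^{\pm1}$. Let $v$ be a highest weight vector in one summand, of weight $a\geq0$. Then $yv$ has weight $a+m$, and
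\[
F_j^{a+1}yv=yF_j^{a+1}v=0 .
\]
The operator $F_j^{a+m}$ is injective on vectors of weight $a+m$, and $a+1\le a+m$. Hence $yv=0$, and so $yF_j^bv=0$ for all $b$. This proves the claim.

For every $M\geq0$, the space $U_q^+/\sum_{i\in\hat I}U_q^+E_i^{M+1}$ is an integrable lowest weight module \cite[\S3.5]{Lu}. If $M$ is at least the height of the weight of $y$, then $y$ does not kill its generator. This contradiction shows that $\psi(\cR^+)=0$.

For $\cR^-$, the same powers of $T$ make all modes nonpositive. The argument then applies with $E$ and $F$ interchanged and with highest weight modules.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-affine}}
If $c=\pm1$, the assignment $E_i,F_i\mapsto0$, $K_0\mapsto c$ and $K_i\mapsto1$ ($i\in I$) defines a character of $A_c$. Its kernel is a nonzero proper ideal.

Let $c\neq\pm1$. There is a node with $d_j=1$, and every such node is active. If $d_i>1$, then every $d_j$ divides $d_i$, so $i\to j$ for each neighbor $j$ of $i$. The Dynkin diagram on $I$ is connected, so Theorem \ref{thm-main} applies and $U$ is simple. By Lemma \ref{lem-factor}, the nonzero algebra $A_c$ is a quotient of $U$. Hence $A_c\simeq U$ is simple. \qed

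\subsection{Consequences for ideals}
Let $\Uq^{\mathrm{ext}}$ be obtained from $\Uq$ by adjoining an invertible element $D$ that commutes with the $K_i$ and satisfies $DE_iD^{-1}=q^{\delta_{i0}}E_i$ and $DF_iD^{-1}=q^{-\delta_{i0}}F_i$.

\begin{cor}\label{cor-ideals}
Let $B$ be $\Uq$ or $\Uq^{\mathrm{ext}}$.
\begin{enumerate}
\item If $c\neq\pm1$, then $B/(C-c)$ is simple. Thus every nonzero $B$-module on which $C$ acts by $c$ has annihilator $(C-c)B$.
\item Every nonzero ideal of $B$ contains a nonzero polynomial in $C$.
\item Every ideal of $B[(C^2-1)^{-1}]$ is generated by a polynomial in $C$. The prime ideals of $B$ not containing $C^2-1$ are $0$ and the ideals $(C-c)B$ with $c\in\kk^\times\setminus\{\pm1\}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Only the extended algebra needs an argument. Its quotient is a skew Laurent extension of the simple algebra $A_c\simeq U$. By \cite[Theorem 1.8.5]{MR}, it is simple provided that no positive power of conjugation by $D$ is inner on $U$. Suppose that a unit $u$ implements the $m$th power. Then
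\[
[H_{i,t},u]=(1-q^{mt})H_{i,t}u .
\]
Choose $T$ such that $u$ has coefficients in $U^0(T)$, and take $t\ge T$ in $d_i\Z$. The left side has coefficients in $U^0(T)$ and the right side does not. This is a contradiction.

(2) The algebra $B$ is free over $\kk[C^{\pm1}]$. Apply (1) over an algebraic closure of $\kk(C)$, with $c=C$. It follows that $B\otimes_{\kk[C^{\pm1}]}\kk(C)$ is simple, which gives (2).

(3) By (2) and the Chinese remainder theorem, it suffices to describe the ideals of $B/(\pi^m)$, where $\pi=C-c$ and $c\ne0,\pm1$. Let $\cI$ be an ideal contained in $(\pi^a)$ but not in $(\pi^{a+1})$. The bimodule $(\pi^a)/(\pi^{a+1})\simeq B/(\pi)$ is simple, so $\cI$ contains an element $\pi^a(1+\pi u)$. Since $1+\pi u$ is invertible, $\cI=(\pi^a)$. The description of the prime ideals follows.
\end{proof}

Our results do not describe the ideals at level zero. In view of \cite{BS}, we expect the following.

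\begin{conj}
If $c=\pm1$, the quotient of $A_c$ by any nonzero ideal has finite Gelfand--Kirillov dimension.
\end{conj}

\end{document}
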